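\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PROB}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EXP}[1]{\mathbb{E}\left\{#1\right\}}

\title{Random hyperplane search trees by counting subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{random hyperplane search tree} cuts a set of $n$ points in $\RR^d$ along the hyperplane through $d$ of them, drawn at random, and continues on both sides. Devroye and King showed that on the worst point sets, for fixed $d$ and $n\to\infty$, the height is $(1+\Theta(1/\sqrt d))\log_2 n$ and the mean depth is $(1+\Theta(1/d))\log_2 n$ with high probability.

We give a short, self-contained proof. Both upper bounds come from counting the $m$-element subsets that no cut has yet broken up, with $m\approx\sqrt d$ for the height and $m=2$ for the depth. Both lower bounds come from the mean imbalance of a single cut on the moment curve.
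\end{abstract}

\section{Introduction}

The cost of searching a partition tree is governed by the depths of its points. In a binary tree that stores $n$ points, boundedly many per node, neither the largest depth nor the mean depth can be asymptotically smaller than $\log_2 n$. Random binary search trees miss this target by a constant factor. Devroye, King and McDiarmid \cite{dkm} showed that cutting along hyperplanes through random data points gives a smaller height when the dimension $d$ is at least $3$. Devroye and King \cite{dk} then showed that the factor tends to $1$ as $d$ grows, and found the rates. This note reproves their two theorems by elementary means.

\subsection{Random hyperplane search trees}

Let $S$ be a set of $n$ points of $\RR^d$ in general position, so that no hyperplane contains $d+1$ of them. If $n<d$, the tree is a leaf that stores $S$. Otherwise the root stores a uniformly random $d$-subset of $S$, the \emph{pivots}. The hyperplane through the pivots divides the other points into sets of sizes $L$ and $R$, on which the two subtrees are built independently. The depth of a point is the distance from the root to the node that stores it. The height $H(S)$ is the maximum of these $n$ depths, and $D(S)$ is their mean.

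Let $V_t$ be the set of nodes at depth $t$, and let $n_v$ be the number of points in the subtree rooted at $v$. Suppose that $\varphi\ge0$, and that the split of each subset of $S$ of size $n'\ge d$ satisfies $\EXP{\varphi(L)+\varphi(R)}\le\rho\,\varphi(n')$. Conditioning on one level at a time gives
\begin{equation}\label{eq:levels}
\mathbb{E}\sum_{v\in V_t}\varphi(n_v)\le\rho^t\varphi(n),\qquad t\ge0.
\end{equation}
Throughout, $k=\lceil d/2\rceil$, and $\log$ is the natural logarithm.

\subsection{Results}

Define
\[
C_H(d)=\inf\Big\{c:\ \lim_{n\to\infty}\ \sup_{|S|=n}\PROB{H(S)>c\log_2 n}=0\Big\},
\]
where $S$ ranges over sets in general position in $\RR^d$. Define $C_D(d)$ in the same way, with $D$ in place of $H$. Thus the upper bounds below are uniform over point sets. Let $M_n$ be any set of $n$ points on the \emph{moment curve} $\{(s,s^2,\dots,s^d):s\in\RR\}$. The following are Theorems 1 and 2 of \cite{dk}, with explicit constants in the lower bounds.

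\begin{theorem}\label{thm:height}
\begin{enumerate}
\item $C_H(d)$ is finite for every $d$, and $C_H(d)=1+O(d^{-1/2})$.
\item For every $d$, \ $\displaystyle\lim_{n\to\infty}\PROB{H(M_n)\ge\Big(1+\frac1{6\sqrt d}\Big)\log_2 n}=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:depth}
\begin{enumerate}
\item $C_D(d)$ is finite for every $d$, and $C_D(d)=1+O(d^{-1})$.
\item For every $d$, \ $\displaystyle\lim_{n\to\infty}\PROB{D(M_n)\ge\Big(1+\frac1{17d}\Big)\log_2 n}=1$.
\end{enumerate}
\end{theorem}

Devroye and King obtain the upper bounds by stochastic domination of the splits. The Gaussian tail bound that they need rests on Wagner's theorem on $({\le}k)$-facets \cite{wagner}.\footnote{The proof of the height bound in the arXiv version of \cite{dk} refers for this tail to Example 2 there, which gives only polynomial decay. The Gaussian tail is derived from Wagner's theorem in the last section of that paper.} For the lower bounds, they expand the constants in the limit laws for median-of-$(2t+1)$ trees due to Poblete and Munro \cite{pm} and Devroye \cite{devroye}.

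We use none of these results. The main simplification is that integer moments of a split suffice, and that these are facet counts of small polytopes. The only geometry left is the classical bound on the number of facets of a polytope, which has a short proof that we include. Devroye and King already used polytopes on $d+2$ points to bound the variance of a split. We extend that argument to $d+m$ points and apply it directly to the levels of the tree.

\subsection{Outline}

Section \ref{sec:curve} treats the moment curve and proves the second part of each theorem. Section \ref{sec:balance} bounds the expected number of $m$-subsets that survive a split. Sections \ref{sec:height} and \ref{sec:depth} deduce the first parts.

\section{Moment curve point sets}\label{sec:curve}

A nonconstant affine function restricts on the moment curve to a nonzero polynomial of degree at most $d$. Hence $M_n$ is in general position, and the curve changes sides of the splitting hyperplane at each of the $d$ pivots and nowhere else. Every subtree is again built on points of the curve, so it is enough to understand one split. The description of that split by uniform spacings is taken from \cite{dk}.

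\begin{lemma}[The imbalance lemma]\label{lem:imbalance}
For the split of $M_n$ with $n>d$, the quantity $\delta=|L-R|/(n-d)\in[0,1]$ satisfies $\EXP{\delta}\ge1/(2\sqrt d)$.
\end{lemma}

\begin{proof}
Take independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, and let the ranks of $U_1,\dots,U_d$ among them be the positions of the pivots along the curve. These $d$ variables cut $[0,1]$ into $d+1$ spacings. Let $B$ be the total length of the $k$ even-numbered ones. Given $B$, the size of one side of the split is binomial$(n-d,B)$, so $\EXP{\delta}\ge\EXP{|1-2B|}$ by Jensen's inequality.

The spacings are exchangeable, so $B$ has the law of the sum of the first $k$, which is beta$(k,d+1-k)$. Its density is
\[
f(x)=\frac k2\binom{2k}{k}\big(x(1-x)\big)^{k-1}
\]
if $d=2k-1$, and $2(1-x)f(x)$ if $d=2k$. In either case, pairing $x$ with $1-x$ gives
\[
\EXP{|1-2B|}=2\int_0^{1/2}(1-2x)f(x)\,dx=\binom{2k}{k}4^{-k}\ge\frac1{2\sqrt k}\ge\frac1{2\sqrt d}.
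\]
Here we used that $\sqrt k\binom{2k}{k}4^{-k}$ increases with $k$ and equals $1/2$ at $k=1$.
\end{proof}

We will also use the following estimate twice. If $0<\epsilon<1$ is fixed, $\rho=2(1-\epsilon)$ and $t=\lceil(1+\epsilon)\log_2 n\rceil$, then
\begin{equation}\label{eq:small}
\rho^t\le2^te^{-\epsilon t}\le2n^{1+\epsilon-\epsilon/\log2}=o(n).
\end{equation}

\subsection{A lower bound for the depth}

\begin{proposition}\label{prop:depth}
Let $\rho=2-1/(8d)$, and let $A_t$ be the number of points of $M_n$ at depth less than $t$. Then $\EXP{A_t}\le3\sqrt{dn\rho^t}$.
\end{proposition}

\begin{proof}
For $n>d$, the sizes $L$ and $R$ are $(n-d)(1\pm\delta)/2$, so
\[
\big(\sqrt L+\sqrt R\big)^2=(n-d)\big(1+\sqrt{1-\delta^2}\big)\le n(2-\delta^2/2).
\]
Lemma \ref{lem:imbalance} gives $\EXP{\delta^2}\ge1/(4d)$, and hence $\mathbb{E}\{\sqrt L+\sqrt R\}\le\sqrt{\rho n}$. This also holds for $n=d$. A node $v$ stores $\min(d,n_v)\le\sqrt{dn_v}$ points, so \eqref{eq:levels} with $\varphi(x)=\sqrt x$ yields
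\[
\EXP{A_t}\le\sqrt{dn}\sum_{s<t}\rho^{s/2}\le\frac{\sqrt{dn\rho^t}}{\sqrt\rho-1}\le3\sqrt{dn\rho^t}.\qedhere
\]
\end{proof}

Take $\epsilon=1/(16d)$ and $t$ as in \eqref{eq:small}. Then $A_t/n\to0$ in probability. Since $D(M_n)\ge t(1-A_t/n)$, the second part of Theorem \ref{thm:depth} follows.

\subsection{A lower bound for the height}

For the height, we simply descend into the larger subtree at every step.

\begin{proposition}\label{prop:height}
Let $\rho=2-1/(3\sqrt d)$. For all integers $n\ge1$ and $t\ge0$,
\[
\PROB{H(M_n)<t}\le\frac{4d\rho^t}{n+d}.
\]
\end{proposition}

\begin{proof}
We use induction on $t$. There is nothing to prove if $t=0$ or $n\le3d$. Otherwise $n-d\ge(n+d)/2$, so $N=\max(L,R)\ge1$ satisfies
\[
N+d=\frac{n+d+(n-d)\delta}{2}\ge\frac{(n+d)(2+\delta)}{4}.
\]
By Lemma \ref{lem:imbalance},
\[
\EXP{\frac{n+d}{N+d}}\le\EXP{\frac4{2+\delta}}\le\EXP{2-\frac{2\delta}3}\le\rho.
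\]
If $H(M_n)<t$, then the larger subtree has height less than $t-1$. By induction, this has probability at most $\EXP{4d\rho^{t-1}/(N+d)}\le4d\rho^t/(n+d)$.
\end{proof}

The second part of Theorem \ref{thm:height} now follows from \eqref{eq:small} with $\epsilon=1/(6\sqrt d)$.

\section{Two balance lemmas}\label{sec:balance}

For $m\ge2$, put
\begin{equation}\label{eq:q}
q_m=\prod_{j=1}^{m-1}\frac{k+j}{2k+j}<1.
\end{equation}
We show that a split keeps $m$ random points together with probability at most $q_m$. Independent fair coins would do so with probability $2^{1-m}$, and $q_m$ stays within a constant factor of this value for $m=O(\sqrt d)$.

The first lemma is the facet case of McMullen's Upper Bound Theorem \cite{mcmullen}, and is not new. Its proof follows the plan of Alon and Kalai \cite{ak}, who combine a shelling \cite{bm} with the skew form of Bollob\'as's set-pair inequality \cite{frankl}. We write out both steps, the second by the standard polynomial method \cite{bf}.

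\begin{lemma}[The facet lemma]\label{lem:facets}
Let $X=\{x_1,\dots,x_{d+m}\}\subset\RR^d$ be in general position. Call a $d$-subset $F$ a \emph{facet} if all of $X\setminus F$ lies on one side of the hyperplane through $F$. Then $X$ has at most $q_m\binom{d+m}{m}$ facets.
\end{lemma}

\begin{proof}
Put the origin at the centroid of $X$. Each facet $F$ is then a basis of $\RR^d$, and the linear functional $u_F$ that equals $1$ on $F$ is less than $1$ on $X\setminus F$. These functionals are distinct, so we can fix $z$ such that the numbers $u_F(z)$ are distinct. For each facet $F$, write $z=\sum_{x\in F}c_xx$, and let $F^-$ and $F^+$ consist of the points of $F$ with $c_x<0$ and $c_x>0$, respectively. If a facet $G$ contains $F^-$, then
\begin{equation}\label{eq:order}
u_G(z)=\sum_{x\in F}c_xu_G(x)\le\sum_{x\in F}c_x=u_F(z).
\end{equation}

To each facet $F$, attach the following polynomial in $a=(a_1,\dots,a_m)$, of degree $|F^-|$:
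\[
P_F(a)=\prod_{i:\,x_i\in F^-}\big(i^m+a_1i^{m-1}+\dots+a_m\big).
\]
For each facet $G$, choose $a^G\in\RR^m$ so that the roots of $s^m+a^G_1s^{m-1}+\dots+a^G_m$ are the $m$ indices $i$ with $x_i\notin G$. Then $P_F(a^G)\ne0$ exactly when $F^-\subseteq G$. Order the facets by $u_F(z)$. By \eqref{eq:order}, the matrix $\big(P_F(a^G)\big)_{F,G}$ is triangular with nonzero diagonal, so the $P_F$ are linearly independent.

Polynomials of degree at most $r$ in $m$ variables form a space of dimension $\binom{m+r}{m}$. Hence at most $\binom{m+r}{m}$ facets have $|F^-|\le r$. Replacing $z$ by $-z$ gives the same bound for $F^+$. Every facet has $|F^-|\le d-k$ or $|F^+|\le k-1$, so the number of facets is at most
\[
\binom{m+d-k}{m}+\binom{m+k-1}{m}.
\]
For $d=2k-1$, the ratio of this number to $\binom{m+d}{m}$ is $2\binom{m+k-1}{m}/\binom{m+2k-1}{m}=q_m$. Passing to $d=2k$ multiplies both numerator and denominator by $1+m/(2k)$.
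\end{proof}

We transfer this to larger sets by counting in two ways, as in the random sampling method of Clarkson and Shor \cite{cs}.

\begin{lemma}[The subset lemma]\label{lem:subsets}
For every set of $n$ points in general position in $\RR^d$, every $m\ge2$ and every $t\ge0$,
\[
\mathbb{E}\sum_{v\in V_t}\binom{n_v}{m}\le n^mq_m^{\,t}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:levels}, it suffices to show that a split of $n\ge d$ points satisfies
\begin{equation}\label{eq:split}
\EXP{\binom Lm+\binom Rm}\le q_m\binom{n-d}{m}.
\end{equation}
Both sides vanish if $n<d+m$. Otherwise, draw the pivots and then $m$ further points, uniformly without replacement. The left side of \eqref{eq:split}, divided by $\binom{n-d}{m}$, is the probability that these $m$ points lie on one side of the split. Given the set $X$ of all $d+m$ points drawn, the pivots are a uniform $d$-subset of $X$, and the event says that they form a facet of $X$. By Lemma \ref{lem:facets}, this has probability at most $q_m$.
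\end{proof}

\section{Height and a proof of Theorem \ref{thm:height}}\label{sec:height}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Only the first part remains. Let $m=\lceil\sqrt d\,\rceil+1$, so that $2\le m\le d+1$. If some point has depth greater than $t$, then its ancestor $v$ at depth $t$ has $n_v\ge d+1\ge m$. By Lemma \ref{lem:subsets} and Markov's inequality,
\[
\PROB{H(S)>t}\le n^mq_m^{\,t}.
\]
For $t=\lfloor c\log_2 n\rfloor$, this tends to zero whenever $c\log_2(1/q_m)>m$. Thus
\[
C_H(d)\le\frac{m}{\log_2(1/q_m)}<\infty.
\]
The $j$th factor in \eqref{eq:q} is $\frac12\big(1+\frac{j}{2k+j}\big)\le\frac12e^{j/d}$, so
\[
q_m\le2^{1-m}e^{m(m-1)/(2d)}\le2^{1-m}e^3\le2^{6-m}.
\]
Once $m>6$, we obtain $C_H(d)\le m/(m-6)=1+O(d^{-1/2})$.
\end{proof}

\section{Depth and a proof of Theorem \ref{thm:depth}}\label{sec:depth}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Again only the first part remains. Take $m=2$, for which $q_2=(k+1)/(2k+1)\le2/3$. The number of points at depth greater than $t$ is
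\[
W_t=\sum_{v\in V_t}\max(n_v-d,0)\le\sum_{v\in V_t}\binom{n_v}{2},
\]
so $\EXP{W_t}\le n^2q_2^{\,t}$ by Lemma \ref{lem:subsets}. Since $nD(S)=\sum_{s\ge0}W_s\le nt+\sum_{s\ge t}W_s$, Markov's inequality gives
\[
\PROB{D(S)>t+1}\le\frac1n\sum_{s\ge t}\EXP{W_s}\le3nq_2^{\,t}.
\]
For $t=\lfloor c\log_2 n\rfloor-1$, this tends to zero whenever $c\log_2(1/q_2)>1$. Therefore
\[
C_D(d)\le\frac1{\log_2\big(2-\frac1{k+1}\big)}=1+O(d^{-1}).\qedhere
\]
\end{proof}

Theorem \ref{thm:depth} also holds with the mean depth replaced by the depth of a uniformly chosen point of $S$. That depth exceeds $t$ with probability $\EXP{W_t}/n$ and is less than $t$ with probability $\EXP{A_t}/n$, and both quantities were bounded above.

\end{document}
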